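\documentclass[11pt, reqno]{amsart}

\usepackage[top=3.75cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\divisor}{div}

\begin{document}

\title[Hypersurfaces of degree at least five: a short proof]{A short proof of stable irrationality for hypersurfaces of degree at least five}
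\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hotchkiss showed that, in characteristic not $2$, very general hypersurfaces of degree at least five and positive dimension have no decomposition of the diagonal. We give a short proof of this theorem, valid in every characteristic. One explicit quintic degenerates to an affine variety on which a Milnor symbol separates two points, and Weil reciprocity shows that these points are not rationally equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$. A \emph{decomposition of the diagonal} of $X$ is a relation
\[
[\Delta_X] = [X \times z] + [\Gamma] \quad \textrm{in } \CH_n(X \times X),
\]
where $z$ is a zero-cycle and $\Gamma$ does not dominate the first factor. Such a relation exists whenever $X$ is retract rational \cite[Lemma 7.5]{Sch21b}, and therefore whenever $X$ is stably rational or rational. This paper gives a new proof of the following theorem, which is due to Hotchkiss \cite{Hot26} in characteristic not $2$.

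\begin{theorem}
\label{thm:main}
Let $k$ be an uncountable algebraically closed field, and let $n \geq 1$ and $d \geq 5$. A very general hypersurface of degree $d$ in $\bP^{n+1}_k$ has no decomposition of the diagonal. Consequently it is neither retract rational, nor stably rational, nor rational.
\end{theorem}

Before \cite{Hot26}, results of this kind required the degree to grow with the dimension. The growth is linear in the work of Koll\'ar \cite{Kol95} and Totaro \cite{Tot16}, and logarithmic in that of Schreieder \cite{Sch19b, Sch21a} and Lange--Schreieder \cite{LS25}. Since \cite{Hot26} appeared, B\"ohning, Graf von Bothmer, Pirutka and Zhang \cite{BBPZ26} have reached degree $4$, and Liang and Xu \cite{LX26} have extended that result to characteristic $2$. Thus the statement of Theorem~\ref{thm:main} is known in every characteristic. Our contribution is the proof, which does not cover quartics.

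The proofs in \cite{Hot26} and \cite{BBPZ26} construct an unramified class from a delicately chosen subform of a Pfister form. They then apply Schreieder's specialization theorem, which uses alterations of odd degree, together with his vanishing theorem \cite[Theorem 9.2]{Sch19b}. The proof below needs no alterations, no unramified cohomology, no such vanishing theorem and no form of the Milnor conjecture. It also treats all $n \geq 4$ at once, so no earlier theorem on Fano hypersurfaces is quoted.

\subsection{Overview of the proof}

\subsubsection{General machinery}
Units $x_1, \dots, x_r$ on an affine variety $U$ define a mod $2$ Milnor symbol $\alpha = \{x_1, \dots, x_r\}$, which can be evaluated at any point of $U$. Suppose that $\alpha$ vanishes at infinity, in a valuative sense. Then reciprocity on curves shows that $\alpha$ takes equal values at rationally equivalent points. So if $\alpha$ takes different values at two smooth points, a variety degenerating to $U$ has no decomposition of the diagonal.

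\subsubsection{Sketch of the construction}
In dimension $n = 2r$, we use the quintic
\begin{equation}
\label{eq:intro}
q_0^2 - tq_0 + \sum_{i=1}^r x_i q_i^2 = 0, \qquad q_0 = w^2 - w + s^2\sum_{i=1}^r (x_i + y_i - 2), \qquad q_i = x_iy_i - 1,
\end{equation}
where $s$ and $t$ are parameters. Odd dimensions need one more term. Substituting $q_i = tu_i$, dividing by $t^2$ and setting $t = 0$ gives the variety $U$ defined by
\[
x_iy_i = 1, \qquad w = w^2 + \sum_{i=1}^r x_i(s - sy_i)^2, \qquad u_0 = u_0^2 + \sum_{i=1}^r x_iu_i^2.
\]
The last two equations have the same shape. At a valuation where $\alpha$ survives, the leading terms on their right-hand sides cannot cancel, and this forces every coordinate to be integral. Hence $\alpha$ vanishes at infinity. The symbol is zero where all $x_i = 1$. It is nonzero where the $x_i$ are independent variables, because one can solve for $w$ as a power series in $s$.

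\subsection{Outline of the paper}
In \S\ref{sec:symbols} we establish the obstruction and the lemma on cancellation. In \S\ref{sec:construction} we apply them to \eqref{eq:intro}. Theorem~\ref{thm:main} is deduced in \S\ref{sec:conclusion}.

\subsection{Notation and conventions}
We write $\rK_*(F)$ for the Milnor $K$-ring of a field $F$ \emph{modulo $2$}. We use it only when $F$ contains an algebraically closed field. Then $-1$ is a square, the ring is commutative, and $\{a,a\} = \{a,-a\} = 0$.

A discrete valuation $v$ on a field $L$ has value group $\bZ$, valuation ring $\cO_v$ and residue field $\bar L_v$. It is trivial on any algebraically closed subfield. A \emph{principal unit} is an element $a$ with $v(1-a) > 0$.

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*), itemsep=3pt]
\item \label{f:residue} \emph{Residues} \cite[\S 7.1]{GS06}. There are homomorphisms $\partial_v \colon \rK_{r+1}(L) \to \rK_r(\bar L_v)$ such that $\partial_v\{\varphi, a_1, \dots, a_r\} = v(\varphi)\{\bar a_1, \dots, \bar a_r\}$ for $\varphi \in L^\times$ and $a_i \in \cO_v^\times$.

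\item \label{f:reciprocity} \emph{Weil reciprocity} (\cite[\S\S 7.3--7.4]{GS06}, \cite[\S\S 1--2]{Ros96}). Finite extensions $F'/F$ have transitive norm maps $N_{F'/F} \colon \rK_r(F') \to \rK_r(F)$, and $N_{F'/F}(\beta_{F'}) = [F':F]\beta$ for $\beta \in \rK_r(F)$. If $L$ is the function field of an integral curve over $F$ and $\gamma \in \rK_{r+1}(L)$, then $\sum_v N_{\bar L_v/F}(\partial_v \gamma) = 0$, where $v$ runs over the discrete valuations on $L$ trivial on $F$.

\item \label{f:specialization} \emph{Specialization} \cite[\S 20.3]{Ful98}. Let $\cU$ be a separated scheme of finite type over $F[[\tau]]$, not necessarily proper. There is a homomorphism $\CH_0(\cU_{F((\tau))}) \to \CH_0(\cU_F)$ sending the generic point of each section to its closed point.

\item \label{f:diagonal} \emph{The diagonal.} Let $X$ be a smooth projective geometrically integral variety over a field $K$, with a decomposition of the diagonal. Then $\deg \colon \CH_0(X_{K'}) \to \bZ$ is an isomorphism for every field $K' \supset K$ \cite[Proposition 1.4]{CTP16}, and $\rH^0(X, \Omega^i_X) = 0$ for $i > 0$ \cite[Lemma 2.2]{Tot16}.

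\item \label{f:laurent} \emph{Laurent expansions.} If $\kappa$ is algebraically closed and $K/\kappa(t)$ is finite, there is a $\kappa$-embedding $K \subset \kappa((\tau))$ with $t \in \tau\kappa[[\tau]]$. (Complete the smooth projective curve with function field $K$ at a zero of $t$.)
\end{enumerate}

\subsection{Acknowledgements}
The specialization method is due to Voisin \cite{Voi15} and Colliot-Th\'el\`ene--Pirutka \cite{CTP16}. The idea of using a class which vanishes along the boundary is Schreieder's \cite{Sch19a, Sch19b}. Non-proper degenerations are used in \cite{LS25, LZ25, LX26}, and the last of these papers also works with symbols and valuations on affine varieties. Lemma~\ref{lem:pairing} is a version of the pairing of \cite{Ros96, Mer08}. We regard Theorem~\ref{thm:obstruction} as an elementary form of these known methods.

Lemma~\ref{lem:cancellation} combines a classical relation between Pfister forms and symbols \cite{EL72} with the observation that anisotropy prevents cancellation. We take that observation, and its use to show that the entries of a symbol are units, from \cite[Proposition 3.11 and Lemma 3.12]{Hot26}. Proving nonvanishing by specializing a parameter until a rational point appears follows \cite{Sch19b, Hot26}. The substitution $q_i = tu_i$ is a deformation to the normal cone; a weighted version, along Segre varieties, is central to \cite{BBPZ26}. What we add is the quintic \eqref{eq:intro} and the direct argument that it permits.

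\subsection{AI disclosure}
The argument and the text were produced by an AI system.

\section{Symbols vanishing at infinity}
\label{sec:symbols}

Throughout this section, $\kappa$ is an algebraically closed field.

\subsection{The definition}

For a discrete valuation $v$ on a field $L \supset \kappa$, let $J_v \subset \rK_*(L)$ be the ideal generated by the classes $\{a\}$ of principal units. Then
\begin{equation}
\label{eq:residue-J}
\partial_v(J_v) = 0.
\end{equation}
Indeed, let $\pi$ be a uniformizer. By multilinearity and $\{\pi,\pi\} = 0$, the ideal $J_v$ is spanned by symbols $\{a, b_1, \dots, b_j\}$ and $\{\pi, a, b_1, \dots, b_j\}$, with $a$ a principal unit and the $b_i$ units. Both kinds have residue zero by \ref{f:residue}.

Let $U \subset \bA^N_\kappa$ be a closed subscheme, and let $x_1, \dots, x_r$ be units on $U$. For a field $L \supset \kappa$ and a point $P \in U(L)$, put
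\[
\alpha(P) = \{x_1(P), \dots, x_r(P)\} \in \rK_r(L).
\]

\begin{definition}
The symbol $\alpha$ \emph{vanishes at infinity} on $U$ if the following holds for every field $L \supset \kappa$ and every discrete valuation $v$ on $L$: whenever $P \in U(L)$ has a coordinate outside $\cO_v$, we have $\alpha(P) \in J_v$.
\end{definition}

\begin{lemma}
\label{lem:pairing}
Suppose that $\alpha$ vanishes at infinity on $U$, and let $F \supset \kappa$ be a field. If $P, P' \in U(F)$ have the same class in $\CH_0(U_F)$, then $\alpha(P) = \alpha(P')$.
\end{lemma}

\begin{proof}
For a closed point $Q \in U_F$, put $\ev(Q) = N_{F(Q)/F}\,\alpha(Q)$, and extend linearly to zero-cycles. It suffices to show that $\ev(\divisor \varphi) = 0$ for every integral closed curve $C \subset U_F$ and every nonzero $\varphi \in L = F(C)$. Let $\eta \in U(L)$ be the generic point of $C$, and let $\gamma = \{\varphi\} \cdot \alpha(\eta)$.

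Call a discrete valuation $v$ on $L$, trivial on $F$, \emph{finite} if all coordinates of $\eta$ lie in $\cO_v$. The finite valuations are the closed points of the normalization of $C$. Writing $Q_v \in C$ for the image of such a point, we have
\[
\divisor \varphi = \sum_{v \textrm{ finite}} v(\varphi)\,[\bar L_v : F(Q_v)]\; Q_v.
\]
For finite $v$ the $x_i(\eta)$ are units of $\cO_v$, so $\partial_v\gamma = v(\varphi)\,\alpha(Q_v)_{\bar L_v}$. Taking norms gives
\[
\ev(\divisor \varphi) = \sum_{v \textrm{ finite}} N_{\bar L_v/F}(\partial_v \gamma).
\]
For the remaining $v$ we have $\gamma \in J_v$, so $\partial_v\gamma = 0$ by \eqref{eq:residue-J}. The sum is therefore zero by \ref{f:reciprocity}.
\end{proof}

\begin{theorem}
\label{thm:obstruction}
Let $X$ be a smooth projective geometrically integral variety over $\kappa(t)$. Let $\cU \subset \bA^N_{\kappa[t]}$ be a closed subscheme whose generic fiber is isomorphic to an open subscheme of $X$, and let $U$ be its fiber at $t = 0$. Suppose that a symbol of units $\alpha$ on $U$ satisfies the following conditions:
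\begin{enumerate}
\item $\alpha$ vanishes at infinity;
\item for some field $F \supset \kappa$, there are points $P, P' \in U(F)$ at which $\cU$ is smooth over $\kappa[t]$, with $\alpha(P) \neq \alpha(P')$.
\end{enumerate}
Then $X$ has no decomposition of the diagonal over the algebraic closure of $\kappa(t)$.
\end{theorem}

\begin{proof}
Such a decomposition would exist over a finite extension $K$ of $\kappa(t)$. Embed $K$ in $\kappa((\tau)) \subset F((\tau))$ as in \ref{f:laurent}. The base change of $\cU$ to $F[[\tau]]$ has special fiber $U_F$, and by Hensel's lemma $P$ and $P'$ lift to sections. By \ref{f:diagonal}, the generic points of these sections are rationally equivalent on $X_{F((\tau))}$, and hence on its open subscheme $\cU_{F((\tau))}$. By \ref{f:specialization}, the points $P$ and $P'$ have the same class in $\CH_0(U_F)$. This contradicts Lemma~\ref{lem:pairing}.
\end{proof}

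\subsection{A criterion for integrality}

Fix a field $L \supset \kappa$, a discrete valuation $v$ on $L$, and elements $x_1, \dots, x_r \in L^\times$. Put $\alpha = \{x_1, \dots, x_r\}$. For $I \subset \{1, \dots, r\}$, put $x_I = \prod_{i \in I} x_i$.

\begin{lemma}
\label{lem:cancellation}
Suppose that $\alpha \notin J_v$. Let $b = \sum_I x_Iu_I^2$, where the $u_I \in L$ are not all zero. Then
\[
v(b) = \min_I v(x_Iu_I^2),
\]
so that $b \neq 0$, and moreover $\alpha \cdot \{b\} \in J_v$.
\end{lemma}

\begin{proof}
We prove both claims by induction on $r$, writing $\equiv$ for congruence modulo $J_v$. For $r = 0$, the element $b$ is a nonzero square and both claims are clear.

For $r \geq 1$, put $\beta = \{x_1, \dots, x_{r-1}\}$, so that $\beta \notin J_v$. Write $b = b' + x_rb''$ by separating the sets $I$ with $r \notin I$ from those with $r \in I$. If the $u_I$ in one of these two groups all vanish, the claims follow from the induction hypothesis and $\{x_r,x_r\} = 0$.

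Otherwise, the induction hypothesis applies to both $b'$ and $b''$. They are nonzero, and $\beta\{b'\} \equiv \beta\{b''\} \equiv 0$. Put $c = -x_rb''/b'$, so that
\[
b = b'(1-c), \qquad \beta\{c\} \equiv \alpha \not\equiv 0.
\]
Thus $c$ is not a principal unit, and so $v(1-c) = \min\{0, v(c)\}$. Hence $v(b) = \min\{v(b'), v(x_rb'')\}$, and the first claim follows by induction. The second follows from the Steinberg relation:
\[
\alpha\{b\} \equiv \beta\{c, b'\} + \beta\{c, 1-c\} \equiv 0. \qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:integral}
Suppose that $\alpha \notin J_v$, and that elements $u_I \in L$ satisfy $u_\emptyset = \sum_I x_Iu_I^2$. Then every term $x_Iu_I^2$ lies in $\cO_v$.
\end{corollary}

\begin{proof}
We may assume that some $u_I$ is nonzero. Let $\mu = \min_I v(x_Iu_I^2)$. Lemma~\ref{lem:cancellation} gives $v(u_\emptyset) = \mu$. Since $u_\emptyset^2$ is one of the terms, we get $\mu \leq 2\mu$, so $\mu \geq 0$.
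\end{proof}

\section{The construction}
\label{sec:construction}

\subsection{Setup}

Let $\kappa_0$ be an algebraically closed field, let $s$ and $t$ be independent variables, and let $\kappa$ be an algebraic closure of $\kappa_0(s)$. Fix $n \geq 4$, and write $n = r + m$ with $r \geq 2$ and $m \in \{r, r+1\}$. On $\bA^{n+1}$, with coordinates $w, x_1, \dots, x_r, y_1, \dots, y_m$, define
\begin{gather*}
q_0 = w^2 - w + s^2\sum_{i=1}^r (x_i + y_i - 2), \\
q_i = x_iy_i - 1, \qquad a_i = x_i \qquad (1 \leq i \leq r).
\end{gather*}
If $n$ is odd, define also $q_{r+1} = y_{r+1}$ and $a_{r+1} = x_1x_2$. In both cases, $a_1, \dots, a_m$ are monomials $x_I$ for distinct nonempty sets $I$, and the polynomial
\begin{equation}
\label{eq:quintic}
f = q_0^2 - tq_0 + \sum_{i=1}^m a_iq_i^2
\end{equation}
has degree $5$ in $w, x, y$. In this section we prove:

\begin{theorem}
\label{thm:construction}
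Let $g \in \kappa[w,x,y]$. Let $X$ be a smooth projective geometrically integral variety over $\kappa(t)$ containing $\{f + t^3g = 0\} \subset \bA^{n+1}_{\kappa(t)}$ as an open subscheme. Then $X$ has no decomposition of the diagonal over the algebraic closure of $\kappa(t)$.
\end{theorem}

\subsection{Degenerating the hypersurface}

Introduce further coordinates $u_0, \dots, u_m$, and define $\cU \subset \bA^{n+m+2}_{\kappa[t]}$ by the $m+2$ equations
\begin{equation}
\label{eq:family}
q_i - tu_i = 0 \quad (0 \leq i \leq m), \qquad u_0^2 - u_0 + \sum_{i=1}^m a_iu_i^2 + tg = 0.
\end{equation}
Over $\kappa(t)$, we eliminate $u_i = q_i/t$ and multiply the last equation by $t^2$. This identifies the generic fiber of $\cU$ with $\{f + t^3g = 0\}$.

On the fiber $U$ at $t = 0$, every $q_i$ vanishes. For $1 \leq i \leq r$ this gives $x_iy_i = 1$, so $x_i$ is a unit and $x_i + y_i - 2 = x_i(1-y_i)^2$. The following equations therefore hold on $U$:
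\begin{equation}
\label{eq:special}
w = w^2 + \sum_{i=1}^r x_i(s - sy_i)^2, \qquad u_0 = u_0^2 + \sum_{i=1}^m a_iu_i^2.
\end{equation}

\subsection{Vanishing at infinity}

\begin{proposition}
\label{prop:infinity}
The symbol $\alpha = \{x_1, \dots, x_r\}$ vanishes at infinity on $U$.
\end{proposition}

\begin{proof}
Let $v$ be a discrete valuation on $L \supset \kappa$, and let $P = (w,x,y,u) \in U(L)$ satisfy $\alpha(P) \notin J_v$. We must show that all coordinates of $P$ lie in $\cO_v$.

Apply Corollary~\ref{cor:integral} to the first equation of \eqref{eq:special}. Since $s \in \kappa^\times$ is a unit, we find that $w$ and each $x_i + y_i - 2$ lie in $\cO_v$. If $v(x_i) \neq 0$, then $x_iy_i = 1$ would give $v(x_i + y_i - 2) = -|v(x_i)| < 0$. So $x_i$ and $y_i$ are units for $i \leq r$, while $y_{r+1} = 0$ if it occurs.

In particular, all $a_i$ are units. Corollary~\ref{cor:integral}, applied to the second equation of \eqref{eq:special}, now shows that $u_0, \dots, u_m \in \cO_v$.
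\end{proof}

\subsection{Nonvanishing}

Let $z_1, \dots, z_r$ be independent variables, and put $h = \sum_{i=1}^r (z_i + z_i^{-1} - 2)$. Let $F = \kappa(z_1, \dots, z_r)(\omega)$, where $\omega$ is a root of $T^2 - T + s^2h$.

\begin{lemma}
\label{lem:nonzero}
The symbol $\zeta = \{z_1, \dots, z_r\}$ is nonzero in $\rK_r(F)$.
\end{lemma}

\begin{proof}
Suppose that $\zeta = 0$. This relation involves only finitely many elements of $F$, so it holds over $F_1 = \kappa_1(z)(\omega)$ for some finite extension $\kappa_1$ of $\kappa_0(s)$. By \ref{f:laurent}, we may embed $\kappa_1$ in $\kappa_0((\sigma))$ with $s \in \sigma\kappa_0[[\sigma]]$. Then $\kappa_1(z)$ embeds in $E = \kappa_0(z)((\sigma))$. Modulo $\sigma$, the polynomial $T^2 - T + s^2h$ equals $T(T-1)$, so it splits over $E$ by Hensel's lemma. Hence the embedding extends to $F_1$, and $\zeta$ vanishes over $E$.

But taking residues successively along $\sigma, z_1, \dots, z_r$ sends $\{\sigma\} \cdot \zeta \in \rK_{r+1}(E)$ to the nonzero element of $\rK_0(\kappa_0) = \bZ/2$. This is a contradiction.
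\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}

Define two points of $U(F)$ by
\[
P \colon (w, x_i, y_i) = (\omega, z_i, z_i^{-1}), \qquad P' \colon (w, x_i, y_i) = (0,1,1) \qquad (1 \leq i \leq r),
\]
with all remaining coordinates equal to zero. Then $\alpha(P') = 0$, and $\alpha(P) \neq 0$ by Lemma~\ref{lem:nonzero}.

Consider the Jacobian matrix of the equations \eqref{eq:family} with respect to $w, y_1, \dots, y_m, u_0$. At a point with $t = 0$ and $u = 0$, it is triangular with determinant $(1-2w)\,x_1 \cdots x_r$. This is nonzero at $P'$. It is also nonzero at $P$, because $(1-2\omega)^2 = 1 - 4s^2h \neq 0$. So $\cU$ is smooth over $\kappa[t]$ at both points. Together with Proposition~\ref{prop:infinity}, this verifies the hypotheses of Theorem~\ref{thm:obstruction}. \qed

\section{Conclusion}
\label{sec:conclusion}

The forms of degree $d$ whose coefficients are algebraically independent over the prime field make up the complement of countably many proper closed subsets. Theorem~\ref{thm:main} therefore follows from the next statement.

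\begin{theorem}
Let $k$ be an uncountable algebraically closed field, and let $n \geq 1$ and $d \geq 5$. Let $X \subset \bP^{n+1}_k$ be defined by a form of degree $d$ whose coefficients are algebraically independent over the prime field. Then $X$ has no decomposition of the diagonal.
\end{theorem}

\begin{proof}
The hypersurface $X$ is generic, hence smooth and integral. If $n \leq 3$, then $\Omega^n_X = \cO_X(d-n-2)$ has a nonzero section, and \ref{f:diagonal} applies.

Suppose that $n \geq 4$, and let $G(w,x,y)$ be the dehomogenization of the given form. Since $k$ is uncountable, we can choose $s, t \in k$ so that $s$, $t$ and the coefficients of $G$ are algebraically independent. With $f$ as in \eqref{eq:quintic}, define $g$ by
\[
G = f + t^3g.
\]
As $\deg f = 5 \leq d$, the polynomial $g$ has degree at most $d$. Its coefficients are equal in number to those of $G$, and together with $s$ and $t$ they generate the same field. Hence $s$, $t$ and the coefficients of $g$ are algebraically independent.

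Extend these elements to a transcendence basis of $k$. Inside $k$, let $\kappa_0$ be the algebraic closure of the field generated by the basis elements other than $s$ and $t$, and let $\kappa$ be the algebraic closure of $\kappa_0(s)$. Then $g$ has coefficients in $\kappa$, the hypersurface $X$ is defined over $\kappa(t)$, and $k$ is the algebraic closure of $\kappa(t)$. Theorem~\ref{thm:construction} completes the proof.
\end{proof}

\end{document}
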